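\documentclass{svproc}
\usepackage{amsmath,amssymb,url}

\begin{document}
\mainmatter
\title{Freeze-out Distribution and Transverse Flow from the Spectra of Two
Hadron Species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Freeze-out from Two Hadron Spectra}
\institute{}
\maketitle

\begin{abstract}
Freeze-out parameters are usually extracted from transverse momentum spectra by
assuming a Boltzmann or Tsallis form for the local distribution $f(E)$. We prove
that the boost invariant blast-wave model does not need this assumption. The
exact spectra of two species of unequal mass that freeze out together, such as
$K^0_s$ and $\Lambda$, determine both $f$ and the whole distribution of the
transverse flow velocity. This holds for every pair of masses if $f$ falls faster
than any power and more slowly than any Gaussian. For power-like tails it holds
outside a countable set of masses, and with no exception if the flow has a single
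velocity $\beta$. For a power-law tail we also derive a formula that gives $\beta$
from the violation of $m_T$ scaling, independently of the temperature.
\end{abstract}

\section{Introduction}

The transverse momentum ($p_T$) spectrum of a hadron combines its motion in the
rest frame of the emitting matter with the collective motion of that matter.
Saraswat, Shukla, Kumar and Singh \cite{Saraswat} separated the two for the
$K^0_s$ spectra of CMS \cite{CMS} in pp, pPb and PbPb collisions by fitting the
modified Tsallis function of Ref.~\cite{Khandai}. They obtained a temperature
$T$, a flow velocity $\beta$, and a power $n$ which they read as the degree of
thermalization. Such a separation rests on the chosen function. The same is true
of the Boltzmann blast wave \cite{SSH}, the Tsallis blast wave \cite{Tang} and its
recent extensions \cite{Tsang}.

Two earlier works remove part of this dependence. Guillen and Ollitrault
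\cite{GO} fit an arbitrary distribution of flow velocities, but keep a thermal
local distribution. Bir\'o, Gy\"orgyi, Jakov\'ac and Purcsel \cite{Biro} proposed
to reconstruct an arbitrary local distribution by comparing species. To do so they
assumed a single velocity and kept only emission along the flow.

In this article both functions are left free and the emission integral is treated
exactly. We show that two spectra still determine them. To our knowledge no such
uniqueness result was available. The use of two signals to remove a common unknown
convolution is familiar from blind channel identification \cite{Xu}, and the
factorization in Sect.~2 is standard harmonic analysis \cite{Helgason,Koornwinder}.
The new step uses the fact that the two species sample the same function of energy
on different mass shells. The work is analytic, and no data are fitted.

\section{Distribution Function with Arbitrary Transverse Flow}

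Take two species with masses $0<m_1<m_2$, and let $m_T=(p_T^2+m_i^2)^{1/2}$. Their
azimuthally averaged invariant yields are
\begin{equation}
\begin{split}
F_i(p_T)=A_i\int\Omega(d\rho)&\int_0^{2\pi}\frac{d\varphi}{2\pi}
\int_{-\infty}^{\infty}dy\,(m_T\cosh y)^b\\
&\times f(m_T\cosh\rho\cosh y-p_T\sinh\rho\cos\varphi).
\end{split}
\label{model}
\end{equation}
Here $\rho$ is the transverse flow rapidity, $\beta=\tanh\rho$, and $b\in\{0,1\}$
is fixed. The choice $b=1$ is the usual freeze-out at constant proper time
\cite{SSH,Tang,GO}. The choice $b=0$ is the form used in Ref.~\cite{Biro}.

A \emph{description} of the two spectra consists of
\begin{itemize}
\item constants $A_1,A_2>0$;
\item a probability measure $\Omega$ of bounded support on $[0,\infty)$, which may
include event-by-event fluctuations of the flow;
\item a measurable $f\ge0$ on $[m_1,\infty)$ with $\int fE^{1+b}dE<\infty$, so
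that the yields are finite.
\end{itemize}
We call a description \emph{unique} if every description $(\tilde A_i,\tilde
\Omega,\tilde f)$ of the same two spectra has $\tilde\Omega=\Omega$ and $\tilde
f={\rm const}\cdot f$ almost everywhere. The tail of $f$ is characterized by
\[
\alpha=\sup\Big\{s:\int f(E)E^s\,dE<\infty\Big\}\in[1+b,\infty].
\]
The Tsallis function $f=(1+E/nT)^{-n}$ has $\alpha=n-1$.

One spectrum is not enough. Let $F(m_T)$ be any smooth decreasing spectrum with
finite yield, whatever flow produced it, and put
\begin{equation}
\tilde f(E)=-\frac{E^{1-b}}{\pi}\int_E^\infty
\frac{F'(m_T)\,dm_T}{\sqrt{m_T^2-E^2}}\ \ge0 .
\label{abel}
\end{equation}
By Abel inversion, Eq.~(\ref{model}) with this $\tilde f$ and \emph{no} flow
returns $F$ exactly.

To factorize Eq.~(\ref{model}) we use the Jacobi function \cite{Koornwinder}
\[
\psi_s(r)={}_2F_1\Big(\frac{1+b+s}{2},\frac{1+b-s}{2};1;-\sinh^2r\Big).
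\]
It is the solution, regular at $r=0$, of
\begin{equation}
(g\psi_s')'=[s^2-(1+b)^2]\,g\psi_s,\qquad g=\sinh r\,\cosh^{1+2b}r ,
\label{ode}
\end{equation}
and it has the representation
\begin{equation}
\cosh^{2b}r\;\psi_s(r)=\int_0^\pi\frac{d\varphi}{\pi}\,
\frac{\cosh st}{\cosh^{1-b}t},\qquad \sinh t=\sinh r\cos\varphi .
\label{mehler}
\end{equation}
Indeed, the integrand equals ${}_2F_1(\frac{1-b+s}2,\frac{1-b-s}2;\frac12;
-\sinh^2t)$. Averaging over $\varphi$ replaces the lower parameter by $1$ and $t$
by $r$, and Euler's transformation gives the left side. Hence $\psi_s>0$ for real
$s$, and
\begin{equation}
W(s)\equiv\int\Omega(d\rho)\cosh^b\rho\;\psi_s(\rho)=\int e^{st}\,\omega(dt).
\label{W}
\end{equation}
Here $\omega$ is a finite, even, positive measure on $[-R,R]$, where $R>0$ is any
upper bound on $\rho$. Finally, let
\[
\mu_i=\frac{m_i^2}{4},\quad X_i=\frac{E+\sqrt{E^2-m_i^2}}{2},\quad
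I_i(s)=\int_{m_i}^\infty f(E)\Big[X_i^s-\Big(\frac{\mu_i}{X_i}\Big)^s\Big]dE .
\]

\begin{lemma}\label{fact}
Put $\sinh r=p_T/m_i$. For real $s>0$, with the value $+\infty$ allowed,
\begin{equation}
\frac{s\,(m_i/2)^s}{2\pi m_i^{1+b}}\int d^2p_T\,\psi_s(r)F_i(p_T)
=A_i\,W(s)\,I_i(s).
\label{factor}
\end{equation}
\end{lemma}

\begin{proof}
The four-velocities $p/m_i$ form a hyperbolic space with metric
$dr^2+\sinh^2r\,d\varphi^2+\cosh^2r\,dy^2$ and volume element $d^2p_Tdy/m_i^2$.
By Eq.~(\ref{ode}), $\Psi=(\cosh r\cosh y)^b\psi_s(r)$ satisfies
$\Delta\Psi=(s^2-1)\Psi$. The mean $\bar\Psi(\eta)$ of $\Psi$ over the sphere of
radius $\eta$ about a point $u$ is therefore the regular solution of
$\bar\Psi''+2\coth\eta\,\bar\Psi'=(s^2-1)\bar\Psi$ \cite{Helgason}, that is,
$\bar\Psi=\Psi(u)\sinh(s\eta)/(s\sinh\eta)$.

Take $u=(\cosh\rho,\sinh\rho,0,0)$. The argument of $f$ in Eq.~(\ref{model}) is
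$u\cdot p=m_i\cosh\eta$. All integrands are nonnegative, so we may integrate first
over the spheres, whose area is $4\pi\sinh^2\eta$. This gives
\[
\int d^2p_T\,\psi_sF_i=\frac{4\pi A_im_i^{2+b}}{s}\,W(s)
\int_0^\infty f(m_i\cosh\eta)\sinh\eta\,\sinh(s\eta)\,d\eta .
\]
Substituting $X_i=m_ie^\eta/2$ gives Eq.~(\ref{factor}). \qed
\end{proof}

\section{Results and Discussions}

In the following theorem the hypotheses on $f$ concern one description only. No
shape or smoothness is imposed on the competing $\tilde f$.

\begin{theorem}\label{main}
A description of two spectra is unique in each of the cases (a)--(c), for every
flow distribution $\Omega$.
\begin{enumerate}
\item[(a)] $\alpha=\infty$ and $\int f(E)e^{\epsilon E^2}dE=\infty$ for every
$\epsilon>0$. This includes the Boltzmann, Bose and Fermi functions and stretched
exponentials.
\item[(b)] $\alpha<\infty$, and $m_2$ lies outside a countable set that depends
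only on $f$ and $m_1$.
\item[(c)] $f=(1+E/nT)^{-n}$ with $n>2+b$, and the Gegenbauer polynomials satisfy
\begin{equation}
m_1^{2k}C^{(n-1)}_{2k}(nT/m_1)\neq m_2^{2k}C^{(n-1)}_{2k}(nT/m_2)
\quad\mbox{for all }k\ge1 .
\label{geg}
\end{equation}
This condition holds whenever $nT\ge m_2$. For given $n,m_1,m_2$ it fails for at
most countably many $T$.
\end{enumerate}
If $\alpha<\infty$ and the flows are restricted to single velocities, uniqueness
holds for all masses. The same is true if they are restricted to the profiles
$\beta=\beta_s(r_\perp/r_0)^\nu$ on a uniform disc of radius $r_0$, with fixed
$\nu>0$.
\end{theorem}

Flow is known to break $m_T$ scaling \cite{SSH,mT}. For a power-law tail the size
of the violation gives the flow explicitly.

\begin{theorem}\label{tail}
Let $f=E^{-n}[1+f_1/E+f_2/E^2+o(E^{-2})]$ with $n>2+b$. At equal
$m_T\to\infty$,
\begin{equation}
\frac{F_2}{F_1}=\frac{A_2}{A_1}\Big[1-\chi\,\frac{m_2^2-m_1^2}{m_T^2}
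+o(m_T^{-2})\Big],\quad
\chi=\frac{n^2-b^2}{4n}\Big[\frac{W(n+1)}{W(n-1)}-1\Big].
\label{chi}
\end{equation}
The coefficient $\chi$ depends on $f$ only through $n$. For a single velocity it
increases strictly with $\beta$, and $\chi=(n^2-b^2)\beta^2/4+O(\beta^4)$.
\end{theorem}

Since $F_i\propto m_T^{b-n}$ at large $m_T$, the two tails give $n$ and $\chi$, and
hence $\beta$, with no knowledge of the temperature.

\subsection{Comparison of Two Descriptions}

Energies are measured in a fixed unit, and $C$ denotes constants that may change
from line to line. Put $x=X_1(E)$ and $z=x^{-2}$. For $E\ge m_2$ we have
$E=x+\mu_1/x=X_2+\mu_2/X_2$, so that $X_2=x\kappa(z)$ with
\[
\kappa(z)=\tfrac12\Big[1+\mu_1z+\sqrt{(1+\mu_1z)^2-4\mu_2z}\Big]\in[\tfrac12,1].
\]
Write $\kappa^s=\sum_kc_k(s)z^k$ near $z=0$. Then $c_0=1$ and
$c_1=-(\mu_2-\mu_1)s$. In general $c_k$ is a polynomial in $s,\mu_1,\mu_2$,
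homogeneous of degree $k$ in $(\mu_1,\mu_2)$. For $k\ge1$ its coefficient of
$\mu_2^k$ follows from the standard series for $[(1+\sqrt{1-4w})/2]^s$ and equals
\begin{equation}
\frac{(-1)^k}{k!}\,s\prod_{j=k+1}^{2k-1}(s-j).
\label{lead}
\end{equation}
Define $M(s)=\int_{m_2}^\infty f(E)x^s\,dE$, which is analytic for ${\rm
Re}\,s<\alpha$. For $K\ge1$ write
\begin{equation}
I_1(s)=M(s)+e_1(s),\qquad I_2(s)=\sum_{k=0}^{K-1}c_k(s)M(s-2k)+e_{2,K}(s).
\label{expand}
\end{equation}

\begin{lemma}\label{rem}
The function $e_1$ is analytic for ${\rm Re}\,s>0$, and $e_{2,K}$ is analytic for
$0<{\rm Re}\,s<\alpha+2K$. If $\alpha=\infty$, there are $C$ and $s_*$,
independent of $k$ and $K$, such that for real $s\ge s_*$
\[
|e_1|\le C^s,\qquad |c_k(s)|\le Cs^k,\qquad |e_{2,K}|\le C(2s)^KM(s-2K)+C^s .
\]
\end{lemma}

\begin{proof}
The terms $(\mu_i/X_i)^s$, and the range $m_1\le E\le m_2$ in $I_1$, have
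integrands bounded by $m_2^{{\rm Re}\,s}f$. What remains of $e_{2,K}$ is
$\int_{m_2}^\infty fx^sP_K\,dE$, with $P_K=\kappa^s-\sum_{k<K}c_kz^k$. Since
$P_K=O(z^K)$ locally uniformly in $s$, the analyticity follows.

Choose $s_*\ge1$ and $L$ so that $\log\kappa$ is analytic, with $|\log\kappa|\le
L|z|$, for $|z|\le1/s_*$. Cauchy's estimate on $|z|=1/s$ gives $|c_k|\le e^Ls^k$.
If $sz\le\frac12$, summing the tail of the series gives $|P_K|\le2e^L(sz)^K$. If
$sz>\frac12$, then $\kappa^s\le1\le(2sz)^K$ and $(sz)^k\le2^{-k}(2sz)^K$ for $k<K$.
In both cases $|P_K|\le(1+2e^L)(2sz)^K$. \qed
\end{proof}

Now take a second description of the same spectra, and let $R$ bound both flows.
Rescale $\tilde f$ so that $\tilde A_1=A_1$, and put
\[
\lambda=\tilde A_2/A_2,\qquad h(s)=W(s)/\tilde W(s),\qquad D(s)=h(s)-h(s-2).
\]
Lemma~\ref{fact} shows that $\tilde\alpha=\alpha$ and that
\begin{equation}
\tilde I_1=h\,I_1,\qquad \lambda\tilde I_2=h\,I_2\qquad(0<s<\alpha).
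\label{pair}
\end{equation}
By Eq.~(\ref{W}), $W$ and $\tilde W$ are entire and $O(e^{R|s|})$. They have
positive real parts in the strip $\Sigma=\{|{\rm Im}\,s|<\pi/2R\}$, so $h$ is
analytic and has no zeros there. For real $s\ge2$ we also have
\begin{equation}
C^{-1}e^{-Rs}\le h(s)\le Ce^{Rs},\qquad h(s-2)\le e^{2R}h(s).
\label{hbound}
\end{equation}

\begin{lemma}\label{end}
If $D(\sigma+2k)=0$ for some real $\sigma$ and all $k\ge1$, then $\tilde
\Omega=\Omega$ and $\tilde f=f$ almost everywhere.
\end{lemma}

\begin{proof}
The compactly supported measure $e^{\sigma t}[\omega-h(\sigma)\tilde\omega]$
annihilates every polynomial in $e^{2t}$. By the Weierstrass theorem it vanishes,
so $W=h(\sigma)\tilde W$. At $s=1+b+2k$, $\psi_s(\rho)$ is a polynomial of exact
degree $k$ in $\sinh^2\rho$. The same argument then gives
$\Omega=h(\sigma)\tilde\Omega$. Both are probability measures, so they are equal
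and $h=1$.

Thus $\tilde I_1=I_1$. This identity continues analytically to imaginary $s$.
There it says that the integrable functions $f(m_1\cosh\eta)\sinh\eta$ and $\tilde
f(m_1\cosh\eta)\sinh\eta$ have the same sine transform. \qed
\end{proof}

\subsection{Rapidly Falling Distributions}

We prove Theorem~\ref{main}(a) by showing that $D\equiv0$. Call a quantity
\emph{negligible} if it is $O(e^{-Bs})$ as $s\to\infty$ for every $B$. Since $f$
has unbounded support, $M(s)^{1/s}\to\infty$, and $C^s/M(s-2)$ is negligible.
Equations~(\ref{expand}) and (\ref{pair}) give $\tilde M=hM+O(C^s)$. Hence
$H=\tilde M/M$ differs from $h$ by a negligible amount, and obeys the bounds
(\ref{hbound}) up to constants for large $s$.

There is a sequence $s_j\to\infty$ with
\[
\epsilon_j\equiv s_jM(s_j-2)/M(s_j)\to0 .
\]
Otherwise $M(s)\le CsM(s-2)$ for all large $s$, which gives $M(2k)\le
C^{k+1}k!$. Since $x\ge E/2$, the integral $\int fe^{\epsilon E^2}dE$ would then be
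finite for small $\epsilon$. Also, $M$ is log-convex, so
\begin{equation}
M(t-2)/M(t)\le\epsilon_j/s_j\qquad\mbox{for all }t\ge s_j .
\label{ratio}
\end{equation}

\emph{Step 1: the normalization.} Lemma~\ref{rem} with $K=1$ gives $I_2/M\to1$
along $s_j$. Because $H(s-2)/H(s)$ is bounded, $\tilde I_2/\tilde M\to1$ as well.
Since $h/H\to1$, Eq.~(\ref{pair}) gives $\lambda=1$.

\emph{Step 2: a recursive bound.} As $0\le I_2\le M$, we now have
$HI_2-\tilde I_2=O(C^s)$. Insert the expansions (\ref{expand}). The terms with
$k=0$ cancel, and
\begin{multline*}
\Big|\sum_{k=1}^{K-1}c_k(s)[H(s)-H(s-2k)]M(s-2k)\Big|\\
\le C(2s)^KM(s-2K)[H(s)+H(s-2K)]+C^s .
\end{multline*}
Take $s\in[2s_j,4s_j]$ and $K=\lfloor s_j/2\rfloor$, so that $s-2K\ge s_j$. Divide
by $sM(s-2)$. By Eq.~(\ref{ratio}),
\[
\frac{s^kM(s-2k)}{sM(s-2)}\le(4\epsilon_j)^{k-1}\qquad(1\le k\le K).
\]
The right side of the previous inequality thus becomes at most
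\[
\zeta_j=C(8\epsilon_j)^{K-1}e^{4Rs_j}+\max_{[2s_j,4s_j]}\frac{C^s}{M(s-2)} .
\]
Because $\epsilon_j\to0$, this is $O(e^{-Bs_j})$ for every $B$. Put
$\delta(s)=H(s)-H(s-2)$ and isolate the term $k=1$, using
$|c_1|=(\mu_2-\mu_1)s$. We obtain
\begin{equation}
|\delta(s)|\le C\sum_{k=2}^{K-1}(4\epsilon_j)^{k-1}\sum_{l=0}^{k-1}|\delta(s-2l)|
+C\zeta_j .
\label{rec}
\end{equation}

\emph{Step 3: decay.} Fix $B>0$, and let $U_j$ be the maximum of
$e^{Bs}|\delta(s)|$ on $[s_j,4s_j]$. For $s\in[2s_j,4s_j]$ and large $j$,
Eq.~(\ref{rec}) gives
\[
e^{Bs}|\delta(s)|\le CU_j\sum_{k\ge2}k\,(4\epsilon_je^{2B})^{k-1}
+Ce^{4Bs_j}\zeta_j\le\tfrac12U_j+1 .
\]
For $s\in[s_j,2s_j]$, Eq.~(\ref{hbound}) gives $e^{Bs}|\delta(s)|\le
Ce^{2(B+R)s_j}$. Hence $U_j\le Ce^{2(B+R)s_j}$. Since $D-\delta$ is negligible,
\[
|D(s)|\le Ce^{(2R-B)s_j}\qquad\mbox{on }[3s_j,4s_j].
\]

\emph{Step 4: vanishing.} The function
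\[
G(s)=\tilde W(s)\tilde W(s-2)D(s)=W(s)\tilde W(s-2)-W(s-2)\tilde W(s)
\]
is entire. It satisfies $|G|\le Ce^{10Rs_j}$ in the disc $|s|\le5s_j$, and
$|G|\le Ce^{(10R-B)s_j}$ on the segment $[3s_j,4s_j]$. The two-constants theorem
\cite{Ransford} therefore gives
\[
|G(s)|\le Ce^{(10R-\vartheta B)s_j}\qquad(|s|\le s_j).
\]
Here $\vartheta>0$ is the minimum, over $|s|\le s_j$, of the harmonic measure of
the segment in the slit disc. By scale invariance it does not depend on $j$.
Choosing $B>10R/\vartheta$ and letting $j\to\infty$ gives $G\equiv0$. So
$D\equiv0$, and Lemma~\ref{end} completes the proof of (a). \qed

\subsection{Power-like Distributions}

Now let $\alpha<\infty$. Landau's theorem states that the Laplace transform of a
positive measure is singular at the real point of its abscissa of convergence
\cite{Widder}. Thus $M$ is singular at $s=\alpha$.

By Eqs.~(\ref{expand}) and (\ref{pair}), $\tilde M-hM=he_1-\tilde e_1$. The left
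side is analytic in $\Sigma$ for ${\rm Re}\,s<\alpha$, and the right side for ${\rm
Re}\,s>0$. So $\tilde M-hM$ extends analytically to all of $\Sigma$. Insert this
and Eq.~(\ref{expand}) into $hI_2=\lambda\tilde I_2$. For every $K$, the sum
\begin{equation}
\sum_{l=0}^{K-1}c_l(s)\,[h(s)-\lambda h(s-2l)]\,M(s-2l)
\label{master}
\end{equation}
then extends analytically to the part of $\Sigma$ with $0<{\rm Re}\,s<\alpha+2K$.
For $K=1$ the sum is $(1-\lambda)hM$, so Landau's theorem forces $\lambda=1$. The
term $l=0$ therefore drops out.

If $D\equiv0$, Lemma~\ref{end} applies. Suppose $D\not\equiv0$. Then
Eq.~(\ref{master}) can be solved for $M(s-2)$ in terms of $M(s-4),M(s-6),\dots$
and an analytic function. Repeating this continues $M$ meromorphically to all of
$\Sigma$. In particular, $\alpha$ is a pole of $M$.

For $k\ge1$ put $s=\alpha+2k+\tau$. Let $d_k$ be the highest order of pole at
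$\tau=0$ among $M(s-2l)$, $1\le l\le k$. The term $l=k$ shows that $d_k\ge1$.
Define
\begin{equation}
Q_k=\sum_{l=1}^kc_l(\alpha+2k)\lim_{\tau\to0}\tau^{d_k}M(s-2l).
\label{Q}
\end{equation}

\begin{lemma}\label{ind}
If $Q_1,\dots,Q_k$ are nonzero, then $D(\alpha+2k)=0$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $[h(s)-h(s-2l)]M(s-2l)$ is regular at
$s=\alpha+2k$ for $0\le l\le k$. This is trivial for $k=0$. For $k\ge1$ and $1\le
l\le k$ write
\begin{equation}
h(s)-h(s-2l)=D(s)+[h(s-2)-h(s-2l)] .
\label{split}
\end{equation}
By the induction hypothesis, the last bracket times $M(s-2l)$ is regular at
$s=\alpha+2k$. So Eq.~(\ref{master}) with $K=k+1$ shows that
$D(s)\sum_{l=1}^kc_l(s)M(s-2l)$ is regular there. Since $Q_k\ne0$, the sum has a
pole of order exactly $d_k$. Hence $D$ vanishes to order at least $d_k\ge1$. Each
$D(s)M(s-2l)$ is then regular, and Eq.~(\ref{split}) closes the induction. \qed
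\end{proof}

By Lemmas~\ref{ind} and \ref{end}, the description is unique if all $Q_k$ are
nonzero. The remaining parts of Theorem~\ref{main} follow from this.

\emph{Part (b).} Changing $m_2$ changes $M$ by an entire function. So the
existence of a meromorphic continuation along the real axis, and the limits in
Eq.~(\ref{Q}), depend only on $f$ and $m_1$. If there is no such continuation,
then $D\equiv0$ for every $m_2$. If there is one, at least one limit in
Eq.~(\ref{Q}) is nonzero. By Eq.~(\ref{lead}), $c_l(\alpha+2k)$ has exact degree
$l$ in $\mu_2$ for $l\le k$. Thus each $Q_k$ is a nonzero polynomial in $\mu_2$.
The roots of these polynomials give the countable exceptional set.

\emph{Part (c).} Here $\alpha=n-1$. An integration by parts shows that, up to a
function analytic for ${\rm Re}\,s>0$,
\[
I_i(s)=\frac{(nT)^ns}{\alpha}\int_{m_i/2}^\infty
\Big(X+\frac{\mu_i}{X}+nT\Big)^{-\alpha}X^{s-1}\,dX .
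\]
The generating function of the Gegenbauer polynomials gives, for large $X$,
\[
\Big(X+\frac{\mu_i}{X}+nT\Big)^{-\alpha}
=\sum_{j\ge0}\Big(-\frac{m_i}{2}\Big)^jC_j^{(\alpha)}(nT/m_i)\,X^{-\alpha-j}.
\]
All poles are therefore simple, and $d_k=1$. By Eq.~(\ref{expand}), $Q_k$ is the
residue of $I_2-I_1$ at $\alpha+2k$. This is a nonzero multiple of the difference
of the two sides of Eq.~(\ref{geg}). Moreover,
\[
m^{2k}C^{(\alpha)}_{2k}(nT/m)={\rm const}\cdot
\prod_{j=1}^k\big[(nT)^2-\xi_j^2m^2\big],
\]
where $\xi_j\in(0,1)$ are the positive zeros of $C^{(\alpha)}_{2k}$. If $nT\ge
m_2$, the product decreases strictly for $0<m\le m_2$, so Eq.~(\ref{geg}) holds. In
general the difference is a polynomial in $T$. It does not vanish at $T=0$, so it
has finitely many roots for each $k$.

\emph{Restricted flows.} Since $c_1(\alpha+2)\neq0$, the number $Q_1$ never
vanishes. So $D(\alpha+2)=0$ for all masses, which means
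\begin{equation}
W(\alpha+2)/W(\alpha)=\tilde W(\alpha+2)/\tilde W(\alpha).
\label{first}
\end{equation}
For $s>0$ and $r>0$, Eq.~(\ref{ode}) gives
\begin{equation}
g\,(\psi_s\psi_{s+2}'-\psi_{s+2}\psi_s')=4(s+1)\int_0^rg\,\psi_s\psi_{s+2}\,dr'>0 .
\label{mono}
\end{equation}
Thus $\psi_{\alpha+2}/\psi_\alpha$ increases strictly, and Eq.~(\ref{first}) fixes
a single velocity. For the profile $\beta_s(r_\perp/r_0)^\nu$, the measure $\Omega$
is proportional to $\beta^{2/\nu-1}d\beta$ on $[0,\beta_s]$. The left side of
Eq.~(\ref{first}) is then the mean of an increasing function over $[0,\beta_s]$
with a fixed positive weight. It increases strictly with $\beta_s$, so $\beta_s$ is
fixed. In both cases $h=1$, and Lemma~\ref{end} gives $\tilde f=f$. This completes
the proof of Theorem~\ref{main}. \qed

\subsection{Violation of $m_T$ Scaling}

To prove Theorem~\ref{tail}, put $\gamma=\cosh\rho$, $v=\sinh\rho$ and
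$w=\gamma\cosh y-v\cos\varphi$. Note that $w\ge e^{-R}\cosh y$. The argument of $f$
in Eq.~(\ref{model}) is
\[
m_Tw+\frac{m_i^2}{2m_T}\,v\cos\varphi+O(m_T^{-3}).
\]
The lower bound on $w$ allows us to expand under the integral. Through relative
order $m_T^{-2}$, the mass enters only through the leading power $E^{-n}$. This
gives the first formula in Eq.~(\ref{chi}), with
\[
\chi=\frac{\int\Omega(d\rho)\,v\,\partial_vJ}{2\int\Omega(d\rho)\,J},\qquad
J(\gamma,v)=\int dy\int\frac{d\varphi}{2\pi}\,\frac{\cosh^by}{w^n}.
\]

For a null vector $\ell$, the function $(\ell\cdot u)^{-n}$ is an eigenfunction of
the Laplacian on velocity space, with eigenvalue $(n-1)^2-1$. Superpose these
functions over $\ell=(\cosh y,\cos\varphi,\sin\varphi,\sinh y)$ with weight
$\cosh^by$. The result is $J\cosh^by_u$, where $y_u$ is the longitudinal rapidity
of $u$. It is a regular eigenfunction of the same form as $\Psi$ in
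Lemma~\ref{fact}, so $J=J_0\cosh^b\rho\;\psi_{n-1}(\rho)$ with a constant $J_0$.

Since $J$ is homogeneous of degree $-n$ in $(\gamma,v)$, we have
$v\,\partial_vJ=v\gamma\,dJ/d\rho+nv^2J$. With $S=\sinh^2\rho$ this becomes
\[
\frac{v\,\partial_vJ}{J_0\cosh^b\rho}
=2S(1+S)\frac{d\psi_{n-1}}{dS}+(n+b)S\psi_{n-1}
=\frac{n^2-b^2}{2n}\,(\psi_{n+1}-\psi_{n-1}).
\]
The last equality is a contiguous relation, checked by comparing the coefficients
of $S^k$. Integrating over $\Omega$ gives the stated $\chi$. Its monotonicity
follows from Eq.~(\ref{mono}). Its small-$\beta$ form follows from
$\psi_s=1+[s^2-(1+b)^2]\rho^2/4+O(\rho^4)$. \qed

\subsection{Consequences and Limitations}

Equation~(\ref{abel}) shows that a decreasing $K^0_s$ spectrum cannot by itself
establish flow. The values of $T$, $n$ and $\beta$ in a single-species fit such as
that of Ref.~\cite{Saraswat} therefore depend on the assumed function. By
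Theorem~\ref{main}, adding the $\Lambda$ spectrum removes this dependence, provided
that the two species share $f$ and the flow. Thermalization then becomes a
property that the spectra decide. For example, if both spectra follow a Boltzmann
blast wave exactly, no non-thermal $f$ can imitate them with any bounded flow. The
same two spectra also fix the shape of the $\Xi^-$ spectrum, so a third species
tests single freeze-out with no ansatz for $f$ or $\Omega$.

The theorems concern exact spectra over the whole $p_T$ range. We have not proved
stability against experimental errors or a finite acceptance. Resonance decays,
anisotropic viscous corrections, jets and a species dependent $f$ \cite{Tsang} lie
outside Eq.~(\ref{model}). In particular, Eq.~(\ref{chi}) measures flow only where
the tail is emitted by the flowing source. Gaussian and faster tails are not
covered. We also do not know whether uniqueness actually fails on the countable
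sets excluded in parts (b) and (c).

\section{Conclusion}

In the blast-wave model, the spectra of two hadron species of unequal mass
determine the local distribution and the transverse flow distribution together,
with no parametric form for either. This holds for every tail heavier than a
Gaussian, apart from a countable set of masses in the power-like case. That
exception disappears for a single flow velocity and for the standard profile with
fixed exponent. One species is not sufficient. For a power-law tail, a single flow
velocity follows from the violation of $m_T$ scaling, independently of the
temperature.

\end{document}
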